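# Random subgroups on boundaries: conservativity, sharp growth and Krieger type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cannizzo proved that a nontrivial sofic invariant random subgroup of the free group $F_n$ acts conservatively on $\partial F_n$. Equivalently, the spheres $S_r$ of its Schreier graph satisfy $|S_r|(2n-1)^{-r}\to0$. We remove soficity, weaken invariance to stationarity, and sharpen both forms of the conclusion. The sequence $|S_r|(2n-1)^{-r}$ is summable, and no better rate holds. The ergodic components of the action have type $\mathrm{III}_\lambda$ for an explicit $\lambda$. Conservativity extends to all stationary actions of all countable groups, summability to groups with a contracting element, and type III to hyperbolic groups.

## 1. Introduction

Let $G$ be a countable group, and write $H^g=g^{-1}Hg$. An *invariant random subgroup* (IRS) is a conjugation-invariant probability measure $\eta$ on the space of subgroups of $G$. Given a probability measure $\mu$ on $G$, we call $\eta$ *$\mu$-stationary* if $H^g$ has law $\eta$ when $H\sim\eta$ and $g\sim\mu$ are independent. An IRS is $\mu$-stationary for every $\mu$. The measure $\mu$ is *nondegenerate* if its support generates $G$ as a semigroup.

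A nonsingular action $H\curvearrowright(Y,\nu)$ is *conservative* if, for every measurable $A$, almost every $y\in A$ satisfies $hy\in A$ for infinitely many $h\in H$. Such an action has no wandering set of positive measure.

For the free group $F_n$, $n\ge2$, put $q=2n-1$ and let $\mathfrak m$ be the uniform measure on $\partial F_n$. Let $S_r(H)$ and $B_r(H)$ be the sphere and ball of radius $r$ about the root of the Schreier graph $H\backslash F_n$.

### Previous results

Nontrivial normal subgroups of $F_n$ act conservatively on $(\partial F_n,\mathfrak m)$, by work of Kaimanovich [Ka]. Grigorchuk, Kaimanovich and Nagnibeda [GKN] showed that a subgroup acts conservatively if and only if $|S_r(H)|q^{-r}\to0$, and asked about random subgroups. Cannizzo [Ca] proved conservativity for nontrivial *sofic* IRSs, that is, local limits of finite Schreier graphs. Abért, Glasner and Virág [AGV] constructed unimodular regular graphs with cycles and maximal exponential growth rate, so an exponential rate of decay cannot be expected.

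Choi, Gekhtman, Yang and Zheng [CGYZ] proved conservativity for *confined* subgroups of divergence-type groups with a contracting element, under a nondegeneracy condition. Ding and Yang [DY] proved a growth gap for Schreier graphs of confined subgroups. Random subgroups need not be confined. For them, Gekhtman and Levit [GL1, GL2] proved lower bounds on the critical exponent, but such bounds do not imply conservativity.

For the ambient group $H=G$, conservativity of stationary actions is due to Furstenberg and Glasner; see [AB] for a recent extension. The type of the action of a hyperbolic group on its boundary with harmonic measure was determined by Izumi, Neshveyev and Okayasu [INO].

### New results

**Theorem A.** *Let $\eta$ be an IRS of $F_n$, or more generally a random subgroup that is stationary for simple random walk. For $\eta$-almost every $H\ne\{e\}$:*

1. *$\sum_{r}|S_r(H)|\,q^{-r}<\infty$. In particular $|B_r(H)|=o(q^r/r)$.*
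2. *The action $H\curvearrowright(\partial F_n,\mathfrak m)$ is conservative. Almost every ergodic component has type $\mathrm{III}_{1/q}$ if $H$ contains a word of odd length, and type $\mathrm{III}_{1/q^2}$ otherwise.*

*The rate in (1) is optimal:*

3. *For every positive, nonincreasing, summable sequence $(a_r)$, there is an ergodic sofic IRS of $F_n$ for which almost surely $H\neq\{e\}$ and $|S_r(H)|/(a_rq^r)\to\infty$.*

Next, let $G$ act properly by isometries on a proper geodesic space $X$ with base point $o$. Put $|g|=d(o,go)$ and $P(s)=\sum_g e^{-s|g|}$, and let $\delta$ be the critical exponent of $P$. For a point $\xi$ of the horofunction boundary $\partial X$, let $b_\xi$ be the corresponding horofunction with $b_\xi(o)=0$. A *Patterson–Sullivan measure* is a probability measure $\nu$ on $\partial X$ with $\frac{dg\nu}{d\nu}(\xi)=e^{-\delta b_\xi(go)}$ for all $g\in G$.

**Theorem B.** *Suppose that $G$ has a strongly contracting element and $0<\delta<\infty$. Let $\eta$ be an IRS of $G$. For $\eta$-almost every infinite $H$:*

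1. *$\sum_{Hg\in H\backslash G}e^{-\delta\, d(Ho,\,go)}<\infty$.*
2. *If $P(\delta)=\infty$ and $\nu$ is a Patterson–Sullivan measure, then $\inf_{h\in H}b_\xi(ho)=-\infty$ for $\nu$-almost every $\xi$. That is, the small horospheric limit set of $H$ has full measure. In particular $H\curvearrowright(\partial X,\nu)$ is conservative.*

Both parts apply to non-elementary hyperbolic and relatively hyperbolic groups with word metrics, to non-elementary rank-one CAT(0) groups, and to mapping class groups acting on Teichmüller space. See [Co, CGYZ] for these examples.

**Theorem C.** *Let $G$ be any countable group, $\mu$ a nondegenerate probability measure, and $\eta$ a $\mu$-stationary random subgroup. Then $\eta$-almost every infinite $H$ acts conservatively on every probability $G$-space $(Y,\nu)$ with $\nu=\sum_g\mu(g)\,g\nu$. This includes the Poisson boundary of $(G,\mu)$.*

**Theorem D.** *Let $G$ be a non-elementary hyperbolic group. Let $\mu$ be symmetric, finitely supported and nondegenerate, with harmonic measure $\nu$ on $\partial G$, and let $\eta$ be $\mu$-stationary. For $\eta$-almost every infinite $H$, almost every ergodic component of $H\curvearrowright(\partial G,\nu)$ has type $\mathrm{III}_\lambda$ for some $\lambda\in(0,1]$. Its ratio set contains $e^{\ell(h)}$ for all $h\in H$, where $\ell$ is translation length in the Green metric.*

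Cannizzo [Ca, Question 3.1] also asked whether every IRS has *property D*: each positive-measure set of roots has expected density in $B_r$ bounded away from zero. The examples in Theorem A(3) answer this.

**Corollary E.** *There is an ergodic sofic IRS of $F_n$ without property D.*

**Sources of the methods.** Inserting a contracting element after a shortest coset representative is a technique from growth tightness, due to Sambusetti and developed in [ACT, Ya]. Here it yields an inequality averaged over all conjugates of an arbitrary subgroup (Proposition 2.2). Poincaré recurrence is a standard tool for random subgroups [Os, GL1]. Obtaining periods from short loops that recur along a ray is an idea from horocycle dynamics [Sa, LL].

We use one elementary criterion twice.

**Lemma 1.1.** *A nonsingular action of $H$ is conservative if every measurable $A$ with $\sup_y\#\{h\in H:hy\in A\}<\infty$ is null.*

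*Proof.* Given any measurable $A$, let $A_N$ be the set of $y\in A$ with $\#\{h:hy\in A\}\le N$. This count is constant on orbits, so $\#\{h:hy\in A_N\}\le N$ for all $y$. Hence each $A_N$ is null. ∎

## 2. Summability

We work in the setting of Theorem B. An element $u$ is *(strongly) contracting* if $k\mapsto u^ko$ is a quasi-isometric embedding and, for some $\alpha$, every geodesic at distance at least $\alpha$ from $\Lambda=\langle u\rangle o$ has nearest-point projection to $\Lambda$ of diameter at most $\alpha$. We need two standard facts.

**(F1)** There is $\beta>0$ with the following property [Co, §2]. If $p,p'$ are nearest points of $\Lambda$ to $x,x'$, and $d(p,p')>\beta$, then every geodesic from $x$ to $x'$ passes within $\beta$ of both $p$ and $p'$.

**(F2)** Nonzero powers of a contracting element $f$ are contracting, and $f$ lies in a unique maximal virtually cyclic subgroup $E(f)$. If $w\notin E(f)$, then $wf^{-2L}w^{-1}f^{2L}$ is contracting for all large $L$. See [ACT, §3] and [Co, §2].

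### A deterministic inequality

Fix a contracting element $u$. If $p$ is a nearest point of $\Lambda$ to $x$, and $a\in\Lambda$, then
$$d(x,a)\ge d(x,p)+d(p,a)-2\beta. \tag{2.1}$$
This follows from (F1) when $d(p,a)>\beta$, and from $d(x,a)\geq d(x,p)$ otherwise.

Let $Z$ be the set of $z\in G$ for which $o$ is a nearest point of $\Lambda$ to $zo$. Every element of $G$ has the form $u^kz$ with $k\in\mathbb Z$ and $z\in Z$. By (2.1),
$$|u^kz|\ge|u^k|+|z|-2\beta. \tag{2.2}$$

For $C\ge0$, define the set of almost shortest coset representatives
$$D_C(H)=\{g\in G:\ |g|\le|hg|+C\text{ for all }h\in H\}.$$
Since $H^gg^{-1}=(Hg)^{-1}$, we have the symmetry
$$g\in D_C(H)\iff g^{-1}\in D_C(H^g). \tag{2.3}$$

**Lemma 2.1.** *There are integers $L,N$, depending only on the action, $u$ and $C$, with the following property. For every subgroup $K\le G$ and every $y\in G$, at most $N$ pairs $(g,z)$ satisfy*
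$$y=gu^Lz,\qquad z\in Z,\qquad g\in D_C(K),\qquad u\in K^g .$$

*Proof.* Put $R=C+3\beta$ and choose $L$ with $|u^L|>C+6R$. Fix a unit-speed geodesic $\gamma$ from $o$ to $yo$, and let $(g,z)$ be such a pair.

Let $u^ko$ be a nearest point of $\Lambda$ to $g^{-1}o$. By (2.1), $|g|\ge|gu^k|+|u^k|-2\beta$. Since $gu^k\in Kg$, we also have $|g|\le|gu^k|+C$. Hence $|u^k|\le C+2\beta$.

The endpoints of $g^{-1}\gamma$ are $g^{-1}o$ and $u^Lzo$. They have nearest points $u^ko$ and $u^Lo$ in $\Lambda$, which are more than $\beta$ apart. By (F1) there are $t,t'$ with
$$d(\gamma(t),go)\le R,\qquad d(\gamma(t'),gu^Lo)\le R.$$
It follows that
$$\big|t-|g|\big|\le R,\qquad |t-t'|\ge|u^L|-2R,\qquad \max(t,t')\le|g|+|u^L|+R.$$

The points $go$ and $gu^Lo$ have the same image in $K\backslash X$. In that quotient, the part of $\gamma$ between $t$ and $t'$ can therefore be replaced by a path of length at most $2R$. Thus
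$$d(Ko,\gamma(\tau))\le\tau-|u^L|+4R\qquad\text{whenever }\tau\ge|g|+|u^L|+R. \tag{2.4}$$

Let $(g_1,z_1)$ be another pair, and take $t_1$ with $d(\gamma(t_1),g_1o)\le R$. If $t_1\ge|g|+|u^L|+R$, then (2.4) gives
$$d(Ko,g_1o)\le t_1-|u^L|+5R\le|g_1|-|u^L|+6R<|g_1|-C.$$
This contradicts $g_1\in D_C(K)$. So $t_1\le t+|u^L|+2R$, and the same holds with the pairs exchanged. Therefore $|g^{-1}g_1|\le|u^L|+4R$. Since $g_1$ determines $z_1$, we may take $N=\#\{x\in G:|x|\le|u^L|+4R\}$. ∎

Put
$$\Psi_s(H)=\mathbf 1_{\{u\in H\}}\sum_{g\in D_C(H)}e^{-s|g|}.$$

**Proposition 2.2.** *There is $M<\infty$ such that, for every subgroup $H\le G$ and every $s\in(\delta,\delta+1]$,*
$$\frac1{P(s)}\sum_{x\in G}e^{-s|x|}\,\Psi_s(H^x)\le M.$$

*Proof.* Replace $x$ by $x^{-1}$ in the sum, and write $x=u^kz$ with $z\in Z$. The subgroup $xHx^{-1}$ contains $u$ if and only if $zHz^{-1}$ does, and in that case the two subgroups are equal. Put $\kappa=\sum_{k\in\mathbb Z}e^{-\delta|u^k|}<\infty$. By (2.2),
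$$\sum_{x}e^{-s|x|}\Psi_s(H^x)\le\kappa e^{2\beta s}\sum_{z\in Z}e^{-s|z|}\Psi_s(zHz^{-1}).$$
The last sum equals $\sum e^{-s(|g|+|z|)}$, taken over all pairs $(g,z)$ with
$$z\in Z,\qquad u\in zHz^{-1},\qquad g^{-1}\in D_C(zHz^{-1}).$$

For such a pair, set $y=gu^Lz$ and $K=yHy^{-1}$. Then $K^g=zHz^{-1}$ contains $u$, and $g\in D_C(K)$ by (2.3). Since $H$ is fixed, $K$ depends only on $y$. By Lemma 2.1, each $y$ arises from at most $N$ pairs. As $|y|\le|g|+|u^L|+|z|$, the sum over pairs is at most $Ne^{s|u^L|}P(s)$. So $M=\kappa Ne^{(\delta+1)(2\beta+|u^L|)}$ works. ∎

Let $\mu_s(x)=e^{-s|x|}/P(s)$. Suppose that $\eta$ is $\mu_s$-stationary for every $s>\delta$. Integrating Proposition 2.2 gives $\int\Psi_s\,d\eta\le M$, and monotone convergence gives $\int\Psi_\delta\,d\eta\le M$. There are countably many $u$, and it suffices to consider integer $C$. Hence, for $\eta$-almost every $H$ that contains a contracting element,
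$$\sum_{g\in D_C(H)}e^{-\delta|g|}<\infty\qquad\text{for every }C\geq 0. \tag{2.5}$$

### Proof of Theorem A(1)

Take $X$ to be the Cayley tree. Then $\delta=\log q$, and every nontrivial element is contracting. The uniform measures $\sigma_r$ on spheres satisfy
$$(q+1)\,\sigma_r*\sigma_1=\sigma_{r-1}+q\,\sigma_{r+1}\qquad(r\ge1).$$
By induction, a $\sigma_1$-stationary $\eta$ is $\sigma_r$-stationary for every $r$, and hence $\mu_s$-stationary. Each coset has a representative in $D_0(H)$, so (2.5) gives $\sum_r|S_r(H)|q^{-r}<\infty$.

For $r\ge1$ we have $|S_{r+1}|\le q|S_r|$, so the terms of this series are nonincreasing. They are therefore $o(1/r)$. Summing over spheres gives $|B_r|=o(q^r/r)$. ∎

### Proof of Theorem B

An IRS is $\mu_s$-stationary. We check that almost every infinite $H$ contains a contracting element. Fix a contracting $f\in G$. If $H\le E(f)$, then $H$ contains a nonzero power of $f$. Otherwise $H$ contains some $w\notin E(f)$. By Poincaré recurrence for conjugation by $f^2$, almost every $H$ containing $w$ also contains $f^{-2L}wf^{2L}$ for infinitely many $L>0$. Then (F2) applies. Thus (2.5) holds, and $C=0$ gives part (1).

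For part (2), consider the shadows
$$O_R(g)=\{\xi\in\partial X: b_\xi(go)\le R-|g|\}.$$
Since $g\nu(O_R(g))\le1$, conformality gives $\nu(O_R(g))\le e^{\delta R}e^{-\delta|g|}$. When $P(\delta)=\infty$, the radial limit set has full measure [Co, Theorem 1.4]. That is, for almost every $\xi$ there is an integer $R$ such that $\xi\in O_R(g)$ for infinitely many $g\in G$.

Suppose that such a $\xi$ satisfies $b_\xi(ho)\ge-C$ for some integer $C$ and all $h\in H$. Horofunctions are 1-Lipschitz. So whenever $\xi\in O_R(g)$,
$$|hg|=d(h^{-1}o,go)\ge b_\xi(h^{-1}o)-b_\xi(go)\ge|g|-R-C\qquad(h\in H).$$
Thus $\xi\in O_R(g)$ for infinitely many $g\in D_{R+C}(H)$. By (2.5) and the Borel–Cantelli lemma, these $\xi$ form a null set for each $R$ and $C$. This proves that $\inf_hb_\xi(ho)=-\infty$ almost everywhere.

In particular $\sum_{h\in H}dh\nu/d\nu=\infty$ almost everywhere. If $\#\{h:h\xi\in A\}\le N$ for all $\xi$, then
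$$\int_A\sum_h\frac{dh\nu}{d\nu}\,d\nu=\sum_h\nu(h^{-1}A)\le N,$$
so $A$ is null. Lemma 1.1 gives conservativity. ∎

## 3. Sharpness

We construct a tree with loops in which a non-backtracking walk can stay far from the loops for a long time. Put $\theta=q-1\ge2$. Let $m_j\ge1$, for $j\ge1$, be integers with
$$\sum_j\theta^{-j}q^{m_j}<\infty. \tag{3.1}$$

### The graph

Vertices have type $(0,0)$ or type $(j,i)$ with $j\ge1$ and $0\le i\le m_j$. Let $\Gamma$ be the tree with loops determined by these rules.

* A vertex of type $(0,0)$ has one loop and $\theta$ neighbours of type $(1,0)$.
* For $j\ge1$, a vertex of type $(j,0)$ has $\theta$ neighbours of type $(j-1,0)$, one of type $(j+1,0)$, and one of type $(j,1)$.
* For $i\ge1$, a vertex of type $(j,i)$ has one neighbour of type $(j,i-1)$ and $q$ neighbours of type $(j,\min(i+1,m_j))$.

The graph is $2n$-regular, counting a loop twice. Its type-preserving automorphisms act transitively on the directed edges with given endpoint types.

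Give the types the weights
$$\omega(0,0)=\theta^{-1},\qquad\omega(j,0)=\theta^{-j},\qquad\omega(j,i)=\theta^{-j}q^{i-1}\qquad(i,j\ge1).$$
The total weight is finite by (3.1). If $N(\tau,\tau')$ is the number of type-$\tau'$ neighbours of a type-$\tau$ vertex, the rules give
$$\omega(\tau)N(\tau,\tau')=\omega(\tau')N(\tau',\tau). \tag{3.2}$$
Root $\Gamma$ at a vertex whose type is chosen with probability proportional to $\omega$.

### The IRS

A Schreier labelling assigns the $2n$ letters bijectively to the half-edges at each vertex, so that the two halves of each edge receive inverse letters. Choose the labels uniformly at one vertex. Then extend outwards, choosing uniformly at each new vertex among the assignments compatible with the edge just crossed.

The number of choices is positive and does not depend on the label of that edge. So the labelling is uniform on each finite subtree containing the starting vertex. Its law is therefore independent of the starting vertex and invariant under automorphisms.

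Consider the measure on labelled graphs with a distinguished directed edge, obtained by counting each directed edge leaving the root. By (3.2) and the preceding paragraph, it is invariant under reversal of that edge. Reversal exchanges edges labelled $a$ with edges labelled $a^{-1}$, and exactly one of each leaves the root. Hence moving the root along its $a$-edge preserves the law of the rooted labelled graph. This defines an IRS. It is almost surely nontrivial because $\Gamma$ has loops.

Pass to an ergodic component carried by labellings of $\Gamma$. Regarding loops as vertex marks, this is a unimodular random marked tree. Every such tree is a local limit of finite marked graphs [EL, BLS], and these may be taken to be Schreier graphs [Ca, §4]. So the IRS is sofic.

### The growth estimate

**Lemma 3.1.** *Let $v_0$ have type $(0,0)$. If $j,r\ge1$ and $2r\le q^{m_j}$, then the sphere of radius $r$ about $v_0$ satisfies $|S_r(v_0)|\ge\frac12\theta^{-j}q^{r-2}$.*

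*Proof.* Run the non-backtracking random walk $v_0,v_1,\dots$, where $v_1$ is a fixed neighbour of type $(1,0)$. Let $T$ be the first positive time at which the type is $(0,0)$. Distinct paths of length $r$ with $T>r$ end at distinct points of $S_r(v_0)$. Thus
$$|S_r(v_0)|\ge q^{r-1}\,\mathbb P(T>r).$$

Let $\varphi(v)=\theta^l$ when $v$ has type $(l,i)$. At every vertex $v$ not of type $(0,0)$, the sum of $\varphi$ over the neighbours is $(q+1)\varphi(v)$. It follows that
$$W_k=q\varphi(v_k)-\varphi(v_{k-1})\qquad(k\geq1)$$
is a martingale up to time $T$.

Stop at the first positive time at which the type is $(0,0)$ or $(j,0)$. Until then, the pair of types of $(v_{k-1},v_k)$ is a finite Markov chain, and type $(0,0)$ can be reached from each of its states. So the stopping time is almost surely finite, and the stopped martingale is bounded. If $p_j$ is the probability of stopping at type $(j,0)$, optional stopping gives
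$$q\theta-1=(1-p_j)(q-\theta)+p_j(q\theta^j-\theta^{j-1})\le1+p_jq\theta^j .$$
Since $q\theta-2\ge q$, we get $p_j\ge\theta^{-j}$.

From that vertex of type $(j,0)$, the walk steps to type $(j,1)$ with probability $1/q$. Any step that increases the second coordinate forces the walk to continue up to type $(j,m_j)$. So a return to type $(j,0)$ requires $m_j$ consecutive downward steps, each of conditional probability at most $1/q$. The probability of a return within $r$ steps is thus at most $rq^{-m_j}\le1/2$. Hence $\mathbb P(T>r)\ge\theta^{-j}/(2q)$. ∎

### Proof of Theorem A(3)

We first enlarge $(a_r)$. Choose $\varepsilon_i>0$ with $\sum_r\min(a_r,\varepsilon_i)\le2^{-i}$, and put
$$b_r=c\sum_{i\ge1}\min(a_{\lceil r/2\rceil},\varepsilon_i)\qquad(r\geq1),$$
where $c>0$ is chosen so that $b_1\le1/\theta$. The sequence $(b_r)$ is positive, nonincreasing and summable. Moreover $b_{r+k}/a_r\to\infty$ as $r\to\infty$, for each fixed $k$.

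Let $N_j=\#\{r:b_r>\theta^{-j-1}\}$. Then $\sum_j\theta^{-j}N_j\le2\theta\sum_rb_r<\infty$. Take $m_j$ to be the least positive integer with $q^{m_j}\ge2N_j$. Then (3.1) holds.

Given $r$, choose $j\ge1$ with $\theta^{-j-1}<b_r\le\theta^{-j}$. Monotonicity gives $r\le N_j$, so Lemma 3.1 yields $|S_r(v_0)|\ge\frac12b_rq^{r-2}$.

Now let $v$ be any vertex, at distance $k$ from $v_0$. Then $S_{r+k}(v_0)\subset\bigcup_{i=0}^{2k}S_{r+i}(v)$, and $|S_{r+i}(v)|\le q^i|S_r(v)|$. Hence $|S_r(v)|\ge c_k\,b_{r+k}\,q^r$ for some $c_k>0$. This proves that $|S_r(v)|/(a_rq^r)\to\infty$. ∎

### Proof of Corollary E

Use the example with $a_r=r^{-2}$. By invariance, the event that the root carries a loop has positive probability. Let $\rho_r$ be the proportion of vertices of $B_r$ that carry a loop. Counting edges in the tree gives
$$|B_{r+1}|=2+(q-2\rho_r)|B_r|.$$
Hence
$$\log\frac{|B_{r+1}|}{q|B_r|}\le\frac2q\Big(\frac1{|B_r|}-\rho_r\Big).$$
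Summing, and using $|B_R|\ge q^R/R^2$ for large $R$, we obtain almost surely
$$\sum_{r<R}\rho_r\le\sum_{r<R}\frac1{|B_r|}+\frac q2\log\frac{q^R}{|B_R|}=O(\log R).$$
By bounded convergence, $R^{-1}\sum_{r<R}\mathbb E\rho_r\to0$. Therefore $\liminf_r\mathbb E\rho_r=0$. ∎

## 4. Conservativity for all countable groups

Let $\mu$ be nondegenerate, and let $x_k=g_1\cdots g_k$ be the $\mu$-random walk. Call a subgroup $H$ *returning* if, for every finite set $\Phi$ contained in some conjugate of $H$, almost surely $\Phi\subset H^{x_k}$ for infinitely many $k$. By nondegeneracy and the Markov property, conjugates of a returning subgroup are returning.

**Lemma 4.1.** *If $\eta$ is $\mu$-stationary, then $\eta$-almost every $H$ is returning.*

*Proof.* Fix a finite set $\Phi$, and let $\psi(H)=\mathbb P(\Phi\subset H^{x_k}\text{ infinitely often})$. When $H\sim\eta$, the process $(H^{x_k})$ is stationary. By Poincaré recurrence, $\psi(H)=1$ for almost every $H\supset\Phi$.

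The process $\psi(H^{x_k})$ is a bounded martingale with constant second moment, so it is almost surely constant in $k$. By nondegeneracy, $\psi(H^g)=\psi(H)$ for every $g$ and almost every $H$. Stationarity and nondegeneracy also imply that conjugation preserves $\eta$-null sets. Hence $\psi(H)=1$ for almost every $H$ with a conjugate containing $\Phi$. There are only countably many $\Phi$. ∎

### Proof of Theorem C

Let $H$ be infinite and returning. Suppose that $A\subset Y$ satisfies $\#\{h\in H:hy\in A\}\le N$ for all $y$. Put $\varphi(x)=x\nu(A)$. Integrating the assumed bound against $x\nu$ gives
$$\sum_{h\in H}\varphi(hx)\le N\qquad(x\in G). \tag{4.1}$$

Since $\nu$ is stationary, $\varphi(x_k)$ is a martingale with values in $[0,1]$. Its limit $\varphi_\infty$ has mean $\nu(A)$. Given $w\in G$, choose $l$ with $\mu^{*l}(w)>0$. Orthogonality of martingale increments gives
$$\mu^{*l}(w)\sum_k\mathbb E\big(\varphi(x_kw)-\varphi(x_k)\big)^2\le\sum_k\mathbb E\big(\varphi(x_{k+l})-\varphi(x_k)\big)^2\le l .$$
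Thus almost surely $\varphi(x_kw)\to\varphi_\infty$ for every $w\in G$.

Let $\Phi\subset H$ be finite. Almost surely $x_k\Phi\subset Hx_k$ for infinitely many $k$. At those times, (4.1) gives $\sum_{w\in\Phi}\varphi(x_kw)\le N$. In the limit, $|\Phi|\,\varphi_\infty\le N$, so $\nu(A)\le N/|\Phi|$. Since $H$ is infinite, $A$ is null. Lemmas 1.1 and 4.1 complete the proof. ∎

## 5. The Krieger type

Assume the hypotheses of Theorem D. In this section $|g|$ is the *Green length*, that is, minus the logarithm of the probability that the walk ever visits $g$. We use the following facts from [BHM] and [NS, §§4, 6].

* The walk converges almost surely to a point of $\partial G$. The law $\nu$ of this point is quasi-invariant and has full support.
* The Green metric is quasi-isometric to a word metric. Its Gromov product $(\cdot\mid\cdot)$ at $e$ extends continuously to $G\cup\partial G$, and is infinite only on the diagonal of $\partial G$.
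* The Radon–Nikodym cocycle is
$$c(g,\xi):=\log\frac{dg^{-1}\nu}{d\nu}(\xi)=2(g^{-1}\mid\xi)-|g|=\lim_{x\to\xi}\big(|x|-|gx|\big).$$

Put $\ell(w)=\lim_k|w^k|/k$. If $w$ has infinite order, with attracting and repelling points $w^+$ and $w^-$, then $\ell(w)>0$ and
$$c(w,w^+)=c(w^{-1},w^-)=-\ell(w).$$

The *skew product* is the action $h(\xi,t)=(h\xi,\,t+c(h,\xi))$ of $H$ on $\partial G\times\mathbb R$. Call $\tau\in\mathbb R$ a *period* if every bounded measurable invariant function $F$ satisfies $F(\xi,t+\tau)=F(\xi,t)$ almost everywhere. For an ergodic action, the periods form a closed subgroup of $\mathbb R$, whose exponential is the part of the ratio set in $(0,\infty)$ [Sc]. The type is $\mathrm{III}_1$ when this subgroup is $\mathbb R$, and $\mathrm{III}_\lambda$ when it is $(\log\lambda)\mathbb Z$ with $0<\lambda<1$.

**Proposition 5.1.** *If $H$ is returning and $w\in H$ has infinite order, then $\ell=\ell(w)$ is a period.*

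*Proof.* Let $F$ be bounded, real-valued and invariant. Convolve in $t$ with a smooth approximate identity and multiply by a constant. This reduces us to the case where $F$ is 1-Lipschitz in $t$, and the invariance equation holds for all $h$ and $t$ and almost every $\xi$.

Fix $\varepsilon>0$, and choose disjoint open neighbourhoods $V_\pm$ of $w^\pm$ in $G\cup\partial G$. The cocycle identity gives
$$c(xwx^{-1},x\zeta)=c(w,\zeta)+2(x^{-1}\mid w\zeta)-2(x^{-1}\mid\zeta).$$
By continuity and compactness, the right side tends to $-\ell$ as $\zeta\to w^+$, uniformly over $x^{-1}\notin V_+$. The same argument applies to $w^{-1}$. So there are open neighbourhoods $U_\pm\subset\partial G$ of $w^\pm$ such that
$$|c(xw^{\pm1}x^{-1},x\zeta)+\ell|<\varepsilon\qquad(\zeta\in U_\pm,\ x^{-1}\notin V_\pm). \tag{5.1}$$

Let $\xi=\lim x_k$. For bounded measurable $\varphi$ on $\partial G$, martingale convergence gives $\int\varphi(x_k\zeta)\,d\nu(\zeta)\to\varphi(\xi)$ almost surely. Applying this to $\varphi$ and $\varphi^2$ yields
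$$\int\big(\varphi(x_k\zeta)-\varphi(\xi)\big)^2\,d\nu(\zeta)\to0\qquad\text{almost surely}. \tag{5.2}$$

Fix $t$. Almost every path satisfies (5.2) for $F(\cdot,t)$ and $F(\cdot,t-\ell)$, and has $x_kwx_k^{-1}\in H$ for infinitely many $k$. Since $V_+\cap V_-=\emptyset$, there is a fixed sign such that $x_k^{-1}\notin V_\pm$ for infinitely many of these $k$. For such $k$, invariance and (5.1) give
$$|F(x_k\zeta,t)-F(x_kw^{\pm1}\zeta,\,t-\ell)|\le\varepsilon\qquad\text{for almost every }\zeta\in U_\pm .$$
By (5.2) and quasi-invariance of $\nu$, the two terms converge in $\nu$-measure, as functions of $\zeta$, to the constants $F(\xi,t)$ and $F(\xi,t-\ell)$. Since $\nu(U_\pm)>0$, these constants differ by at most $\varepsilon$. The point $\xi$ has law $\nu$ and $\varepsilon$ is arbitrary, so $\ell$ is a period. ∎

### Proof of Theorem D

By Lemma 4.1, we may assume that $H$ is infinite and returning. Let $\nu=\int\nu_z\,dz$ be the ergodic decomposition under $H$. Almost every $\nu_z$ has the same Radon–Nikodym cocycle $c$.

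Let $\pi:\partial G\times\mathbb R\to[0,1]$ be an invariant Borel map realizing the ergodic decomposition of the skew product. Disintegrating first over $z$ and then over $\pi$ shows that, for almost every $z$, the map $\pi$ also realizes the ergodic decomposition of $\nu_z\times dt$. Apply Proposition 5.1 with $F=\pi$. Since $H$ is countable, for almost every $z$ all the numbers $\ell(h)$, $h\in H$, are periods of the component $\nu_z$.

An infinite subgroup of a hyperbolic group contains an element of infinite order. So the group of periods is nonzero, and the type is $\mathrm{III}_\lambda$ with $\lambda\in(0,1]$. ∎

### Proof of Theorem A(2)

Conservativity follows from Theorem C, because $\mathfrak m$ is the harmonic measure of simple random walk. Let $H\ne\{e\}$ be returning. Write $\operatorname{len}$ for word length, and let $p$ be the greatest common divisor of the cyclically reduced lengths of the elements of $H$. We show that $p$ divides $2$.

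*Step 1. For each letter $b$, each conjugate $K$ of $H$ contains a reduced word of the form $b\cdots b^{-1}$.*

Take a cyclically reduced $w\ne e$ in some conjugate of $H$. Since $K$ is returning, there is a path $(x_k)$ such that $x_kwx_k^{-1}\in K$ infinitely often, and whose limit is non-periodic and begins with $b$. For large $k$, the word $x_k$ begins with $b$ and is not a subword of any power of $w^{\pm1}$. So the axis of $x_kwx_k^{-1}$, which passes through $x_k$, does not pass through $e$. It therefore lies in the branch of words beginning with $b$, and $x_kwx_k^{-1}$ has the required form.

*Step 2. The integer $p$ divides $2$.*

Let $K$ be a conjugate of $H$ containing a cyclically reduced $w\neq e$, with first letter $a$. Choose a letter $b$ different from $a$ and from the inverse of the last letter of $w$. By Step 1, take $y=b\cdots b^{-1}\in K$. Both $w$ and $wy$ are cyclically reduced as written, so $p$ divides $\operatorname{len}(y)$.

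The subgroup $K^a$ contains the cyclic rotation $a^{-1}wa$, whose last letter is $a$. The same argument gives a reduced word $y'=b'\cdots b'^{-1}\in K^a$, with $b'\ne a^{-1}$, such that $p$ divides $\operatorname{len}(y')$. The word $y\,a\,y'a^{-1}\in K$ is cyclically reduced as written, and has length $\operatorname{len}(y)+\operatorname{len}(y')+2$. Hence $p$ divides $2$.

*Step 3. The periods.*

Word length and cyclically reduced length have the same parity. So $p=1$ if $H$ contains a word of odd length, and $p=2$ otherwise.

The Green length is $\log q$ times the word length. Thus $\ell(h)$ is $\log q$ times the cyclically reduced length of $h$. By Theorem D, $p\log q$ is a period of almost every ergodic component.

Conversely,
$$c(h,\xi)\in(\operatorname{len}(h)+2\mathbb Z)\log q\subset(p\log q)\mathbb Z\qquad(h\in H).$$
So the function $\exp\big(2\pi i\,t/(p\log q)\big)$ is invariant, and every period lies in $(p\log q)\mathbb Z$. The group of periods is therefore exactly $(p\log q)\mathbb Z$, and the type is $\mathrm{III}_{q^{-p}}$. ∎
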